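# Relatively unipotent log de Rham fundamental groups via the universal connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiarellotto, Di Proietto and Shiho proved that four definitions of the relatively unipotent log de Rham fundamental group agree. They also proved that the monodromy of a stable log curve on this group is inner exactly when the curve is smooth. We give shorter, purely algebraic proofs of both theorems under the same hypotheses. The comparison is read off from one trivialization of the universal unipotent connection. The monodromy of a singular curve is detected by an explicit connection of rank four.

## Introduction

The cohomology of a curve does not decide whether the curve has good reduction, but its unipotent fundamental group does. This was shown by Oda [Od95] in the $l$-adic case and by Andreatta–Iovita–Kim [AIK15] in the $p$-adic case. Both arguments end in a topological calculation with Dehn twists. In order to replace that calculation by algebra, Chiarellotto, Di Proietto and Shiho [CDS23] established two results.

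1. Let $f:X\to S$ be a proper log smooth integral morphism with a section, as in Notation 1.1 below. The relatively unipotent de Rham fundamental groups defined by Tannaka duality, by the universal pointed connection, by the $1$-minimal model and by the bar construction are canonically isomorphic, as group schemes with connection on $S$.
2. For a stable log curve over the standard log point, the monodromy is trivial as an outer automorphism of this group if and only if the underlying curve is smooth.

The purpose of this article is to give simpler proofs of (1) and (2).

For (1), the proof in [CDS23] builds stratified minimal models by induction. It then introduces Tannakian categories of connections over differential graded algebras, repeats the construction of the universal object in them, glues functors along homotopies, and concludes on a fibre by theorems of Bloch–Kriz [BK94] and Terasoma [Te10]. We go in the opposite direction. We start from the Lie algebra of the group attached to the universal connection, and show that its Chevalley–Eilenberg complex *is* the minimal model. This complex is global and stratified from the outset, so none of the steps just listed is needed.

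For (2), the proof in [CDS23] uses log blow-ups, tangential sections, presentations and push-outs of Lie algebras, and a calculation in the lower central series of a surface Lie algebra. The recent refinement by Duan [Du26] relies on the same description. We do not calculate the group at all. If the monodromy is inner, every unipotent connection on $X/S$ extends to a connection on $X/k$, and on a singular curve we write down one which does not extend.

Several ingredients are due to others. The universal connection and Lemma 3.1 come from Hadian [Had11], Andreatta–Iovita–Kim [AIK15, §3] and Lazda [Laz15]; see also [Du26, §2]. The idea of obtaining its connection over $k$ from uniqueness is that of [CDS23, §3]. The relation between Maurer–Cartan forms, gauge transformations and minimal models goes back to Chen [Ch77] and Sullivan [Su77]; compare [D89, §12] and [Pr06]. Lemma 6.4 is a de Rham form of the Picard–Lefschetz formula, for which see [CDS23, §6.3], [Ga18] and [BD19]. Gauge transformations like the one in Lemma 6.5 are used by Beacom [Be17] to compute logarithmic extensions.

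Section 1 fixes the setting and Section 2 gives the Tannakian definition. Section 3 constructs the universal connection. A single equivalence of categories then gives both the homotopy exact sequence and the comparison of the first two definitions. Sections 4 and 5 treat the minimal model and the bar construction, and Section 6 proves (2). We take the definitions from [CDS23], but use none of its theorems.

## Conventions

The field $k$ has characteristic zero, and log schemes are fine and Noetherian. We write $Y^\circ$ for the scheme underlying $Y$. A *connection* on $Y/Z$ is a vector bundle with an integrable log connection relative to $Z$. The symbols $R^if_*$, $f_*$ and $H^i$, applied to a connection, denote relative de Rham cohomology. A map is *horizontal* if it respects the connections over $k$, and not only those over $S$.

## 1. Preliminaries

In this section we recall the infinitesimal description of connections and state our hypotheses. The material is standard ([BO78, §2], [Kk88, §§5–6], [CDS23, §1]). Since $S$ need not be log smooth over $k$, we explain why it applies.

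Let $Y\to Z$ be of finite type over $k$, with $\Omega^1_{Y/Z}$ locally free. Let $Y^m(r)$ be the $m$-th log infinitesimal neighbourhood of the diagonal in the $(r+1)$-fold product over $Z$, with projections $p_j$. Étale locally, $\Omega^1_{Y/Z}$ has a basis $d\log x_i$, and the dual derivations $\partial_i$ commute. The functions $\xi_i=\log(p_2^*x_i/p_1^*x_i)$ generate the ideal of the diagonal, whose conormal sheaf is $\Omega^1_{Y/Z}$ [Kk88, 5.8]. The resulting surjection
$$\mathcal O_Y[\xi]/(\xi)^{m+1}\longrightarrow\mathcal O_{Y^m(1)}\tag{1.1}$$
is an isomorphism. Indeed, put $\partial=\sum\xi_i\partial_i$. A left inverse is defined by the flow
$$a\mapsto e^{\partial}a,\qquad x\mapsto x\exp\Big(\sum_{n\ge1}\partial^{n-1}\langle\partial,d\log x\rangle/n!\Big)$$
on functions $a$ and sections $x$ of the log structure. The same holds for $Y^m(r)$ with $r$ sets of variables. In particular, the $p_j$ are flat.

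A *stratification* of a coherent module $E$ is a compatible family of isomorphisms $\epsilon:p_2^*E\to p_1^*E$ on the $Y^m(1)$, equal to the identity on $Y$ and satisfying the cocycle condition. The $\xi_i$ are additive under composition. Hence the stratifications are exactly the maps $\exp(\sum\xi_i\nabla_i)$, where the $\nabla_i$ commute and satisfy the Leibniz rule. Thus they are the same as integrable connections. The formula also shows that this *Taylor isomorphism* $\epsilon$ respects the pulled-back connections.

Now consider $f:X\to S$ over $k$ with a section $\iota$, and assume the following.

- (A) $f$ is proper, log smooth and integral, and $S$ is separated of finite type over $k$.
- (B) $\Omega^1_{S/k}$ is locally free.

For $T=S^m(r)$, put $X_j=X\times_{S,p_j}T$. The *tube* $\hat f:\hat X^m(r)\to T$ is the log formal neighbourhood of $X$ in $X_1\times_T\dots\times_TX_{r+1}$. It has projections $q_j$ to $X$ and a section induced by $\iota$. The union of the tubes over $m$ is the log formal neighbourhood of the diagonal for $X/k$.

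Apply (1.1) to $X/k$, with a basis extending one of $\Omega^1_{S/k}$. It shows that the tube is étale locally a formal affine space over $X_j$. The formal Poincaré lemma and flat base change therefore give, for every connection $E$ on $X/S$,
$$p_j^*R^if_*E\ \xrightarrow{\ \sim\ }\ R^i\hat f_*\,q_j^*E.\tag{1.2}$$
If $E$ is a connection on $X/k$, its Taylor isomorphism and (1.2) stratify $R^if_*E$. This is the Gauss–Manin connection. By functoriality, long exact sequences, the projection formula and the map $f^*f_*E\to E$ are horizontal.

**Notation 1.1.** Let $\mathcal C=\mathrm{MIC}^{\rm n}(S/k)$ be the category of connections on $S/k$ with nilpotent residues at all geometric points. Besides (A) and (B), we assume:

- (C) $R^if_*\mathcal O_X\in\mathcal C$ for all $i$.
- (D) $f_*\mathcal O_X=\mathcal O_S$ and $H^0_{\rm dR}(S/k)=k$.
- (E) $\mathcal C$ is an abelian subcategory of the category of coherent modules with integrable connection.

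We fix an exact closed immersion $s\hookrightarrow S$ with $s^\circ=\operatorname{Spec}k$, and put $x=\iota\circ s$. Let $\mathcal D=\mathrm N_f\mathrm{MIC}^{\rm n}(X/k)$ be the category of connections on $X/k$ which are iterated extensions of objects $f^*V$ with $V\in\mathcal C$.

**Lemma 1.2.** *The category $\mathcal C$ is neutral Tannakian with fibre functor $s^*$. For $E\in\mathcal D$, the sheaves $R^if_*E$ lie in $\mathcal C$ and commute with every base change.*

*Proof.* The category $\mathcal C$ is rigid abelian with $\operatorname{End}(\mathcal O_S)=k$. The tensor functor $s^*$ is exact, hence faithful [DM82, Proposition 1.19].

For $E=f^*V$, we have $R^if_*E\in\mathcal C$ by (C) and the projection formula. The general case follows from long exact sequences, using (E) and the stability of $\mathcal C$ under extensions.

Finally, $f$ is flat [Kk88, 4.5] and integral. Over an affine open of $S$, the Čech–de Rham complex of $E$ is thus a bounded complex of flat modules, compatible with base change. Its cohomology is flat, and so commutes with base change too. ∎

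## 2. Relative Tannakian theory

In this section we give the first definition and a criterion for recognizing it.

Write $\pi_S$ for the Tannaka dual of $(\mathcal C,s^*)$. An *affine group scheme in $\mathcal C$* is the spectrum of a commutative Hopf algebra in $\operatorname{Ind}\mathcal C$. Via $s^*$, it is the same as an affine $k$-group scheme with an action of $\pi_S$. Theorem 3.5 will show that $(\mathcal D,x^*)$ is neutral Tannakian. Call its dual $\pi_X$. Then $f^*$ and $\iota^*$ give a homomorphism $\pi_X\to\pi_S$ with a section $\iota_*$.

**Definition 2.1 (First definition).** The group $G^{(1)}$ is the affine group scheme in $\mathcal C$ corresponding to $\ker(\pi_X\to\pi_S)$, on which $\pi_S$ acts by conjugation through $\iota_*$.

In the language of [D89, §6] and [Laz15], this is the kernel of $\iota^*\pi(\mathcal D)\to\pi(\mathcal C)$.

**Lemma 2.2.** *Let $G$ be an affine group scheme in $\mathcal C$. Suppose that $\iota^*$ lifts to a tensor equivalence $\mathcal D\to\operatorname{Rep}_{\mathcal C}G$ which sends each $f^*V$ to $V$ with the trivial action. Then $\mathcal D$ is neutral Tannakian, $\pi_X=s^*G\rtimes\pi_S$, and $G^{(1)}=G$.*

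*Proof.* A representation of $G$ in $\mathcal C$ is a vector space with compatible actions of $s^*G$ and $\pi_S$, that is, a representation of the semidirect product. The functors $f^*$ and $\iota^*$ correspond to its projection and its standard section. ∎

Suppose that $s^*G$ is pro-unipotent with finite-dimensional abelianization. Let $L$ be the Lie algebra of $G$, let $L=\Gamma^1\supset\Gamma^2\supset\cdots$ be its closed lower central series, and put $L_q=L/\Gamma^{q+1}$. Then $L_q\in\mathcal C$, $L=\varprojlim L_q$, and
$$\exp:L\xrightarrow{\ \sim\ }G,\qquad \mathcal O_G=\varinjlim_{q,n}\big(U(L_q)/(L_q)^n\big)^\vee.\tag{2.1}$$
Here $L$ carries the Baker–Campbell–Hausdorff group law, and $(L_q)$ is the augmentation ideal of the enveloping algebra. Over $k$, this is the classical correspondence between unipotent groups and nilpotent Lie algebras [DG70, IV, §2]. The maps in (2.1) are natural, hence $\pi_S$-equivariant, so the statement holds in $\mathcal C$.

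## 3. The universal connection of Hadian, Andreatta–Iovita–Kim and Lazda

In this section we construct the universal connection, give the second definition, and compare it with the first.

For the next lemma, let $f:Y\to T=\operatorname{Spec}R$ be either a base change of $X/S$, or the part of a tube over an affine open of $S^m(r)$. It has a section $\iota$, and $H^0(\mathcal O_Y)=R$ by Section 1. A connection on $Y/T$ is *unipotent of index $\le n$* if it is an iterated extension of at most $n$ pull-backs of vector bundles on $T$.

We consider towers of connections $W_i$ with points $e_i\in\iota^*W_i$, for $1\le i\le n$, subject to the following condition.

**(U)** We have $(W_1,e_1)=(\mathcal O_Y,1)$. For $i<n$ there is an exact sequence
$$0\to f^*K_i\to W_{i+1}\to W_i\to0,\qquad e_{i+1}\mapsto e_i,$$
with $K_i$ a vector bundle, and the connecting map $K_i^\vee\to H^1(W_i^\vee)$ of the dual sequence is bijective.

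The long exact sequence shows that, under (U),
$$H^0(W_i^\vee)=R,\qquad H^1(W_i^\vee)\to H^1(W_{i+1}^\vee)\ \text{ is zero}.\tag{3.1}$$

**Lemma 3.1.** *Assume* (U). *If $E$ is unipotent of index $\le n$ and $v\in\iota^*E$, there is a unique morphism $\varphi_v:W_n\to E$ sending $e_n$ to $v$.*

*Proof.* For $E=f^*V$ this follows from $H^0(W_n^\vee)=R$, and $\varphi_v$ factors through $W_1$. Uniqueness in general follows by left exactness.

For existence, use induction on $n$ and write $0\to f^*V\to E\to E'\to0$ with $E'$ of index $\le n-1$. The image of $v$ gives a map $W_{n-1}\to E'$. The obstruction to lifting it to $E$ lies in $H^1(W_{n-1}^\vee)\otimes V$, and vanishes on $W_n$ by (3.1). Choose a lift $W_n\to E$, and correct its value at $e_n$ by a map $W_n\to f^*V$. ∎

**Theorem 3.2.** *There is a tower $W=(W_n,e_n)_{n\ge1}$ in $\mathcal D$, with horizontal points $e_n$, which satisfies* (U) *over every affine open of $S$ and after every affine base change. Moreover $K_n=(R^1f_*W_n^\vee)^\vee$ in $\mathcal C$.*

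*Proof.* Suppose the tower is constructed up to $W_n$. By Lemma 1.2, $K_n=(R^1f_*W_n^\vee)^\vee$ is a vector bundle. Over an affine open of $S$, let $W_{n+1}$ be the extension of relative connections whose class is the identity element of $H^1(W_n^\vee)\otimes K_n$. Lift $e_n$ to $e_{n+1}$. Then (U) holds. By Lemma 3.1 these local pointed connections glue uniquely, together with their maps to $W_n$.

By (1.2), each $q_j^*$ preserves (U). Lemma 3.1 thus gives a unique pointed isomorphism
$$\epsilon:q_2^*W_{n+1}\to q_1^*W_{n+1}$$
on each $\hat X^m(1)$. By uniqueness, these isomorphisms are compatible with $m$ and with the maps to $W_n$, and satisfy the cocycle condition on $\hat X^m(2)$. For the same reason, for $m=0$ we get the Taylor isomorphism of the relative connection. Hence $\epsilon$ extends that connection to $X/k$, and both $e_{n+1}$ and $W_{n+1}\to W_n$ are horizontal.

Let $F$ be the kernel of the last map. Then $f^*f_*F\to F$ is a horizontal isomorphism, and so is the connecting map $(f_*F)^\vee\to R^1f_*W_n^\vee$. Thus $F=f^*K_n$ with $K_n\in\mathcal C$, and $W_{n+1}\in\mathcal D$. The assertion on base change follows from Lemma 1.2. ∎

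For $E\in\mathcal D$ of index $\le n$, evaluation at $e_n$ is a horizontal map $f_*(W_n^\vee\otimes E)\to\iota^*E$. It is bijective by Lemma 3.1. We obtain a horizontal pairing, natural in $E$:
$$W_n\otimes f^*\iota^*E\to E,\qquad w\otimes v\mapsto wv:=\varphi_v(w).\tag{3.2}$$
In particular $\varphi_v$ is horizontal whenever $v$ is. So the universal property determines $W$ up to a unique horizontal isomorphism, and $W$ is the system considered in [CDS23, §3].

Put $\Lambda_n=\iota^*W_n$, $\Lambda=(\Lambda_n)_n$ and $e=(e_n)_n$. Define the horizontal map $\Delta:W\to W\hat\otimes W$ by $\Delta=\varphi_{e\otimes e}$. For $\lambda\in\Lambda$ we have
$$(w\lambda)v=w(\lambda v),\qquad w(v\otimes v')=\Delta(w)(v\otimes v'),\qquad\Delta(w\lambda)=\Delta(w)\Delta(\lambda).\tag{3.3}$$
Indeed, each identity compares two morphisms out of $W$ which agree at $e$. In the same way, $\Delta$ is coassociative and cocommutative, with counit $W\to W_1$.

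Thus $\Lambda_n$ is an algebra in $\mathcal C$ with unit $e_n$. It acts on $W_n$ from the right and on $\iota^*E$ from the left. The ideal $\mathfrak a=\ker(\Lambda_n\to\Lambda_1)$ kills $\iota^*f^*V$, so $\mathfrak a^n=0$. The group-like elements of $\Lambda$ are therefore invertible, and $\varinjlim\Lambda_n^\vee$ is a commutative Hopf algebra in $\operatorname{Ind}\mathcal C$.

**Definition 3.3 (Second definition).** We put $G=G^{(2)}=\operatorname{Spec}\varinjlim_n\Lambda_n^\vee$.

The opposite convention for the product on $\Lambda$ gives the opposite group, which inversion identifies with $G$. A representation of $G$ in $\mathcal C$ is a module in $\mathcal C$ over some $\Lambda_n$.

**Lemma 3.4.** *Every local section $w$ of $W_n$ lifting $1\in W_1$ is a basis of $W_n$ over $f^*\Lambda_n$.*

*Proof.* The map $\lambda\mapsto w\lambda$ is the identity on $f^*K_{n-1}$. On the quotients $f^*\Lambda_{n-1}\to W_{n-1}$ it is bijective by induction. ∎

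Let $\pi_1^{\rm dR}(X_s,x)$ denote the Tannaka dual of the category of unipotent connections on $X_s/s$.

**Theorem 3.5.** *The functor $\iota^*:\mathcal D\to\operatorname{Rep}_{\mathcal C}G$ is a tensor equivalence, and $f_*E=(\iota^*E)^G$. Consequently $G^{(1)}=G^{(2)}$. Moreover $s^*G=\pi_1^{\rm dR}(X_s,x)$, so that there is a split exact sequence*
$$1\to\pi_1^{\rm dR}(X_s,x)\to\pi_X\to\pi_S\to1.$$

*Proof.* The functor respects tensor products by (3.3). For a $\Lambda_n$-module $V$ in $\mathcal C$, put
$$\Phi(V)=W_n\otimes_{f^*\Lambda_n}f^*V,$$
with the induced connection over $k$. By Lemma 3.4, $\Phi(V)$ is locally free, independent of $n$, and exact in $V$. If $\mathfrak aV=0$, then $\Phi(V)=f^*V$. The filtration by the subobjects $\mathfrak a^iV\in\mathcal C$ now shows that $\Phi(V)\in\mathcal D$.

We have $\iota^*\Phi(V)=V$ as $\Lambda$-modules, since $\varphi_{e\otimes v}(w)=w\otimes v$. Conversely, (3.2) gives a map $\Phi(\iota^*E)\to E$. It is the identity for $E=f^*V$, hence an isomorphism for all $E\in\mathcal D$ by exactness. This proves the equivalence, and Lemma 2.2 applies.

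A local section of $f_*E$ is a map $\varphi_v$ which factors through $W_1=W_n/W_n\mathfrak a$. By (3.3), this means that $\mathfrak av=0$. So $f_*E=(\iota^*E)^G$.

Finally, $W|_{X_s}$ satisfies (U). The argument of the first two paragraphs, with vector spaces in place of $\mathcal C$, identifies the unipotent connections on $X_s/s$ with the representations of $s^*G$. This identification is compatible with restriction from $\mathcal D$. ∎

In particular, $s^*G$ is pro-unipotent, and its abelianization is dual to $H^1_{\rm dR}(X_s/s)$. So (2.1) applies. From now on $L=\operatorname{Lie}G$, the space of primitive elements of $\Lambda$.

## 4. Relative minimal model

In this section we give the third definition and identify the minimal model with the Chevalley–Eilenberg complex of $L$.

We first recall the terminology of [NA93]. Commutative differential graded algebras (cdga's) over a $k$-algebra $R$, and their morphisms, are always augmented. A *Hirsch extension* is an inclusion $B\subset B\otimes\bigwedge P$, with $P$ free in degree $1$ and $dP\subset B$. A *$(1,q)$-minimal model* of $A$ is a chain of Hirsch extensions $R=M(0)\subset\dots\subset M(q)$ with a morphism $\rho:M(q)\to A$ such that, for $1\le j\le q$:

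- $H^i(M(j))\to H^i(A)$ is bijective for $i=0,1$;
- the map $H^2(M(j-1),A)\to H^2(M(j),A)$ of relative cohomology groups is zero.

A *homotopy* is a morphism to $R[\tau,d\tau]\otimes A$ which is constant in $\tau$ after augmentation. It joins its values at $\tau=0$ and $\tau=1$. We use the following uniqueness statement, on which the third definition itself depends.

**Proposition 4.1** ([NA93, 2.7, 2.9]). *Homotopy is an equivalence relation $\simeq$ on morphisms out of $M(q)$. Given $h:A\to A'$ and $(1,q)$-minimal models $\rho,\rho'$ of $A,A'$, there is a unique morphism $\zeta:M(q)\to M'(q)$ with $\rho'\zeta\simeq h\rho$.*

Fix a finite affine open covering $(U_i)$ of $X$. We work over an affine open $\operatorname{Spec}R$ of $S$ and identify quasi-coherent sheaves on it with their sections. The Thom–Whitney complex $\mathrm{TW}(E)$ of a relative connection $E$ consists of the families
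$$a_I\in\Omega^\bullet(\Delta^I)\otimes_k\Gamma\big(U_I,E\otimes\Omega^\bullet_{X/S}\big)$$
compatible with faces. Here $U_I=\bigcap_{i\in I}U_i$, and $\Omega^\bullet(\Delta^I)$ is the algebra of polynomial forms on the simplex with vertex set $I$. This functor is exact and multiplicative, and computes $H^\bullet(E)$ [NA87, §§2–3].

Restriction along $\iota$ maps $\mathrm{TW}(E)$ onto the Thom–Whitney resolution of $\iota^*E$ for the covering $(\iota^{-1}U_i)$. Let $A(E)$ be the inverse image of $\iota^*E$. The kernel of the restriction is exact in $E$, so $A(-)$ is exact. It is again multiplicative and computes $H^\bullet(E)$. In particular, $A=A(\mathcal O_X)$ is a cdga augmented by $\iota^*$, and $A(f^*V)=A\otimes_RV$. As $R$ varies, the algebras $A$ form a sheaf $\mathcal A_{X/S}$.

On the tube $\hat X^m(1)$ the same construction gives a cdga $A'$. The projections induce maps $\eta_j:p_j^*A\to A'$, which are quasi-isomorphisms by (1.2).

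A *$1$-minimal model* of $\mathcal A_{X/S}$ is a quasi-coherent sheaf of cdga's $M=\bigcup M(q)$ with the following data. For each $q$, on all sufficiently small affine opens, we are given $(1,q)$-minimal models $\rho:M(q)\to A$. They are compatible with $q$, and compatible up to homotopy with restriction. By Proposition 4.1, such an $M$ is unique up to canonical isomorphism. Both $\eta_j\circ p_j^*\rho$ are minimal models of $A'$. So there is a unique $\epsilon_M:p_2^*M\to p_1^*M$ which satisfies, on each $M(q)$,
$$\eta_1\circ p_1^*\rho\circ\epsilon_M\ \simeq\ \eta_2\circ p_2^*\rho.\tag{4.1}$$

**Definition 4.2 (Third definition).** Endow $M$ with the stratification $\epsilon_M$, and $(M^1)^\vee$ with the bracket dual to $-d$. Then $G^{(3)}$ is the pro-unipotent group in $\mathcal C$ with Lie algebra $(M^1)^\vee$.

The next theorem shows in particular that $M$ exists, that $\epsilon_M$ is a stratification, and that $M(q)^1\in\mathcal C$.

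**Theorem 4.3.** *The Chevalley–Eilenberg algebra $M=\bigcup_q\bigwedge L_q^\vee$, with $(d\xi)(y,z)=-\xi([y,z])$, is a $1$-minimal model of $\mathcal A_{X/S}$. The stratification induced from $L$ satisfies* (4.1). *Hence $G^{(3)}=G^{(2)}$ canonically.*

Until the end of the section, $M$ denotes this algebra and $M(q)=\bigwedge L_q^\vee$. To construct $\rho$, we trivialize $W$ over $A^0$.

Since $A(-)$ is exact, there exists $w\in\varprojlim A^0(W_n)$ lifting $1\in A^0(W_1)$. For any such $w$ and any unipotent $E$, the map
$$A\otimes_R\iota^*E\to A(E),\qquad a\otimes v\mapsto a\,wv\tag{4.2}$$
is an isomorphism of graded modules. Indeed, both sides are exact in $E$, and the map is the identity for $E=f^*V$. Thus $A(E)$ is a projective graded $A$-module. The same reduction to $f^*V$ then gives $A(E)\otimes_AA(E')=A(E\otimes E')$.

We call $w$ a *frame* if moreover $\Delta w=w\otimes w$ and $\iota^*w=e$.

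**Lemma 4.4.** *Frames exist. Any two are related by $w'=w\exp(a)$, with $a\in A^0\hat\otimes L$ and $\iota^*a=0$.*

*Proof.* The dual of $\Delta$ makes $B=\varinjlim A^0(W_n)^\vee$ a commutative $A^0$-algebra. By (4.2) it is isomorphic to $A^0\otimes_R\mathcal O_G$ as a module, hence faithfully flat. Its points in an $A^0$-algebra $C$ are the group-like elements of $\varprojlim C\otimes_{A^0}A^0(W_n)$. Each of them lifts $1$, so is a basis over $C\hat\otimes\Lambda$. By (3.3), any two differ by a unique element of $G(C)$.

Thus $\operatorname{Spec}B$ is a $G$-torsor over the affine scheme $\operatorname{Spec}A^0$. The group $G$ is the limit of a sequence of extensions by vector groups, and a torsor under a vector group over an affine scheme is trivial. Lifting step by step, we find a section $w$. Then $w\cdot(\iota^*w)^{-1}$ is a frame. The last assertion follows from (2.1). ∎

Let $w$ be a frame and let $\nabla$ be the differential of $A(W)$. Define $\omega\in A^1\hat\otimes\Lambda$ by
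$$\nabla w=w\,\omega.$$
Applying $\Delta$ gives $\Delta\omega=\omega\otimes1+1\otimes\omega$. So $\omega$ lies in $A^1\hat\otimes L=\operatorname{Hom}_R(M^1,A^1)$. The equation $\nabla^2w=0$ reads $d\omega+\frac12[\omega,\omega]=0$. This says exactly that $\omega$ extends to a morphism of cdga's $\rho_w:M\to A$. Moreover, (4.2) identifies the complex $A(E)$ with $(A\otimes\iota^*E,\ d+\omega)$.

**Lemma 4.5.** *Any two frames give homotopic morphisms $M\to A$.*

*Proof.* Write $w'=w\exp(a)$ and put $g=\exp(\tau a)$. The $L$-valued form $g^{-1}\omega g+g^{-1}dg$ over $R[\tau,d\tau]\otimes A$ satisfies the Maurer–Cartan equation. Its augmentation vanishes because $\iota^*a=0$. Its values at $\tau=0$ and $\tau=1$ are the forms of $w$ and $w'$. ∎

**Lemma 4.6.** *The map $H^i(\rho_w):H^i(M)\to H^i(A)$ is bijective for $i\le1$ and injective for $i=2$.*

*Proof.* For a representation $V$ of $G$ in $\operatorname{Ind}\mathcal C$, let $M_V=M\otimes V$ be the Chevalley–Eilenberg complex with coefficients in $V$. Put $A_V=(A\otimes V,\ d+\omega)$. Then $\rho_w\otimes1:M_V\to A_V$ is a morphism of exact functors of $V$. Both complexes have $H^0=V^G$, the second by Theorem 3.5.

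Take first the regular representation $V=\mathcal O_G=\varinjlim\iota^*W_n^\vee$. By (3.1),
$$H^1(A_V)=\varinjlim H^1(W_n^\vee)=0.$$
The complex $M_V$ is the algebraic de Rham complex of $G$ over $R$, written in invariant forms. By (2.1), it is the union of the de Rham complexes of the total spaces of the bundles $L_q$. So it is acyclic in positive degrees.

A general $V$ embeds by its coaction into $I=V_0\otimes\mathcal O_G$, where $V_0$ is $V$ with the trivial action. Since $V_0$ is flat, the same vanishing holds for $I$. Put $Q=I/V$. Then $H^1(M_V)$ and $H^1(A_V)$ both equal $\operatorname{coker}(I^G\to Q^G)$. So they agree for every $V$. Applying this to $Q$, we get
$$H^2(M_V)\cong H^1(M_Q)\cong H^1(A_Q)\hookrightarrow H^2(A_V).$$
Now take $V=R$. ∎

*Proof of Theorem 4.3.* Choose a frame over each affine open of $S$. By Lemma 4.5, the maps $\rho_w$ are independent of the choices and compatible with restriction, up to homotopy.

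We check minimality on opens over which the relevant bundles $\Gamma^j/\Gamma^{j+1}$ are free. The inclusion $M(q)\subset M(q+1)$ is a Hirsch extension, since $\Gamma^{q+1}/\Gamma^{q+2}$ is central in $L_{q+1}$. For $q\ge0$ we have
$$\xi\in M^1,\quad d\xi\in M(q)\quad\Longrightarrow\quad\xi\in M(q+1),\tag{4.3}$$
because such a $\xi$ vanishes on $[L,\Gamma^{q+1}]$. The case $q=0$ gives $H^1(M(j))=H^1(M)$ for $j\ge1$. So the first condition for a minimal model follows from Lemma 4.6.

That lemma also gives $H^2(M,A)=0$. Thus a relative $2$-cocycle for $M(q)\to A$ is the coboundary of some $(\xi,b)\in M^1\oplus A^0$ with $d\xi\in M(q)$. By (4.3), its class vanishes in $H^2(M(q+1),A)$. This is the second condition.

It remains to check (4.1). The two lemmas on frames hold, with the same proofs, for $q_1^*W$ over $A'$. The Taylor isomorphism $\epsilon:q_2^*W\to q_1^*W$ respects $e$, $\Delta$ and the action of $\Lambda$, since these are horizontal. Hence $q_1^*w$ and $\epsilon(q_2^*w)$ are two frames of $q_1^*W$. Let $\epsilon_M$ be the stratification induced from $L$. The morphisms $p_1^*M\to A'$ attached to the two frames are
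$$\eta_1\circ p_1^*\rho_w\qquad\text{and}\qquad\eta_2\circ p_2^*\rho_w\circ\epsilon_M^{-1}.$$
They are homotopic by Lemma 4.5, which proves (4.1). Therefore $(M^1)^\vee=L$ as pro-Lie algebras in $\mathcal C$, and (2.1) gives $G^{(3)}=G$. ∎

## 5. Relative bar construction

In this section we give the fourth definition and complete the comparison.

The bar complex of the minimal model is $B(M)=\bigoplus_n(M^{>0}[1])^{\otimes n}$, with the shuffle product and the deconcatenation coproduct [Hai87]. It inherits a stratification from $M$.

**Definition 5.1 (Fourth definition).** We put $G^{(4)}=\operatorname{Spec}H^0(B(M))$.

**Theorem 5.2.** *In the situation of Notation 1.1, the groups $G^{(1)}$, $G^{(2)}$, $G^{(3)}$ and $G^{(4)}$ are canonically isomorphic as affine group schemes in $\mathrm{MIC}^{\rm n}(S/k)$.*

*Proof.* By Theorems 3.5 and 4.3, only $G^{(4)}$ remains, and we may take $M=\bigcup\bigwedge L_q^\vee$. The complex $B(M)$ has no terms of negative degree. An element of degree $0$ is a linear form on the tensor algebra of some $L_q$, vanishing on all sufficiently long tensors. The differential in degree $0$ is
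$$d[\xi_1|\cdots|\xi_n]=-\sum_i[\cdots|d\xi_i|\cdots]-\sum_i[\cdots|\xi_i\wedge\xi_{i+1}|\cdots].$$
Up to sign, it is the transpose of
$$u\otimes(y\wedge z)\otimes v\mapsto u\,(yz-zy-[y,z])\,v.$$
Hence $H^0(B(M))=\varinjlim_{q,n}(U(L_q)/(L_q)^n)^\vee$, which is $\mathcal O_G$ by (2.1). Deconcatenation is dual to multiplication, and the shuffle product is dual to the coproduct for which $L$ is primitive. All these identifications take place in $\operatorname{Ind}\mathcal C$. ∎

## 6. Monodromy for stable log curves

In this section $S$ is the standard log point over $k$, with log parameter $t$, and $s=S$. Then $\mathcal C$ is the category of finite-dimensional vector spaces with a nilpotent endomorphism, and $\pi_S=\mathbb G_a$.

### 6.1. Statement and first reductions

Let $f:X\to S$ be a proper log curve with a section $\iota$. This means that $f$ is a proper, log smooth, integral morphism of fs log schemes whose geometric fibre is a reduced connected curve. Over $\bar k$, it has one of three forms étale locally [Kf00, §1]:

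- $X^\circ$ is smooth and $f$ is strict;
- $X^\circ$ is smooth, and the log structure is generated by $t$ and a parameter at a *marked point*;
- $X^\circ$ is a node $uv=0$, and the log structure is generated by $u,v,t$ with the relation $uv=t^m$, where $m\ge1$.

At a node, $\Omega^1_{X/k}$ is free on $d\log u$ and $d\log v$, whose sum is $m\,d\log t$. The sections of $\Omega^1_{X/S}$ are therefore the forms on the normalization with at most simple poles at the marked points and the branches of nodes, and with opposite residues on the two branches of each node.

**Lemma 6.1.** *Conditions* (A)–(E) *hold for $f$.*

*Proof.* Only (C) needs an argument, and we may assume $k=\bar k$. Every closed relative form lifts étale locally to a closed form over $k$. This is clear in degree $0$ and at smooth points. At a node, write a $1$-form as $(c+a+b)\,d\log u$ with $c\in k$, $a\in(u)$ and $b\in(v)$. Then $(c+a)\,d\log u-b\,d\log v$ is a closed lift.

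For a closed form $\alpha$ over $k$, the form $q_2^*\alpha-q_1^*\alpha$ is closed and vanishes on the diagonal. It is thus exact by the formal Poincaré lemma. So $q_1^*$ and $q_2^*$ agree on the cohomology sheaves $\mathcal H^j$ of $\Omega^\bullet_{X/S}$. The spectral sequence $H^i(X,\mathcal H^j)\Rightarrow H^{i+j}_{\rm dR}(X/S)$ now shows that the Gauss–Manin operator vanishes on the graded pieces of a finite filtration. Hence it is nilpotent. ∎

Put $\pi=\pi_1^{\rm dR}(X_s,x)$. By Theorem 3.5, $\pi_X=\pi\rtimes\mathbb G_a$. The *monodromy* is the automorphism of $\pi$ given by conjugation by $\varepsilon=\iota_*(1)$. It is *inner* if it is conjugation by an element of $\pi(k)$.

**Theorem 6.2.** *Assume that every smooth rational component of the geometric fibre which contains exactly one node has at least two marked points. Then the monodromy is inner if and only if $X^\circ$ is smooth. If $X^\circ$ is smooth and $\iota$ avoids the marked points, the monodromy is the identity.*

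The hypothesis holds for stable log curves and for the minimal semistable log curves of [CDS23]. So the statement contains [CDS23, Theorems 6.5 and 6.13, Proposition 6.8], including the results used there to replace the transcendental step of [AIK15].

*Proof of Theorem 6.2 when $X^\circ$ is smooth.* Let $D$ be the divisor of marked points. There is a canonical decomposition
$$\Omega^1_{X/k}=\Omega^1_{X^\circ/k}(\log D)\oplus\mathcal O_X\,d\log t.\tag{6.1}$$
Extend each unipotent connection on $X/S$ to $X/k$ by giving it zero $d\log t$-component. This is a tensor functor to $\mathcal D$ which is right inverse to restriction. It defines a retraction $r:\pi_X\to\pi$. For $\gamma\in\pi$ we get
$$\varepsilon^{-1}\gamma\varepsilon=r(\varepsilon^{-1}\gamma\varepsilon)=r(\varepsilon)^{-1}\gamma\,r(\varepsilon).$$
If $\iota$ avoids $D$, the extended connections pull back to trivial connections on $S$, so $r(\varepsilon)=1$. ∎

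The converse rests on the following observation.

**Lemma 6.3.** *If the monodromy is inner, every unipotent connection on $X/S$ extends to a connection on $X/k$.*

*Proof.* By assumption, there is $\delta\in\pi(k)$ such that $c=\varepsilon\delta^{-1}$ centralizes $\pi$. The group $\pi_X$ is pro-unipotent. The closure of the subgroup generated by $c$ is therefore the one-parameter group $\exp(\mathbb G_a\log c)$. It centralizes $\pi$ and maps isomorphically to $\pi_S$. Thus $\pi_X\cong\pi\times\mathbb G_a$, and every representation of $\pi$ extends to $\pi_X$. ∎

Condition (U) is preserved by extension of $k$. By Theorem 3.5, $\pi$ and its monodromy commute with such an extension. So from now on we assume $k=\bar k$.

### 6.2. The jump at a node

Let $E$ be a connection on $X/k$, and let $C$ be a component of the normalization of $X^\circ$. The pull-back of $\Omega^1_{X/k}$ to $C$ decomposes as in (6.1), with $D$ consisting of the marked points and the branches of nodes on $C$. Accordingly, the connection on $E|_C$ has the form
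$$\nabla_C+N_C\,d\log t.$$
Here $\nabla_C$ is the relative connection. By integrability, $N_C$ is an endomorphism of $(E|_C,\nabla_C)$.

**Lemma 6.4.** *Let $p\in C$ and $p'\in C'$ be the two branches of a node $uv=t^m$. Then, on the fibre of $E$ at the node,*
$$N_{C'}(p')-N_C(p)=m\operatorname{Res}_p\nabla_C.$$

*Proof.* The connection induces a linear map from the fibre of $E$ at the node to the fibre of $E\otimes\Omega^1_{X/k}$. Calculating it on each branch gives
$$\operatorname{Res}_p\nabla_C\,d\log u+N_C(p)\,d\log t=\operatorname{Res}_{p'}\nabla_{C'}\,d\log v+N_{C'}(p')\,d\log t.$$
Substitute $d\log u=m\,d\log t-d\log v$ and compare the coefficients of $d\log t$. ∎

### 6.3. A connection of rank four

Let $E_{ij}$ be the $4\times4$ matrix units, and put $J=E_{12}+E_{23}+E_{34}$. The centralizer of $J$ is $k[J]$. Since $J^2=E_{13}+E_{24}$, we have
$$E_{13}\notin k[J].\tag{6.2}$$

**Lemma 6.5.** *Let $C$ be a smooth proper connected curve, $p\in C$ a point, and $D\subset C\setminus\{p\}$ a finite set. Assume that $C$ has positive genus or that $|D|\ge2$. Let $c=\pm1$. There is a unipotent connection of rank four on $C$, with log poles along $D\cup\{p\}$, and a basis of its fibre at $p$ adapted to a unipotent flag, such that:*

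1. *the residue at $p$ is $cE_{13}$;*
2. *every endomorphism of the connection acts on the fibre at $p$ by an element of $k[J]$.*

*Proof.* Suppose that $C$ has genus zero. Choose a coordinate $z$ with $p=0$ and $1,\infty\in D$. On $\mathcal O_C^4$ take
$$\nabla=d+cE_{13}\frac{dz}{z}+J\frac{dz}{z-1}.$$
An endomorphism is a constant matrix which commutes with the residue $J$ at $1$. This proves the lemma in this case.

Suppose that the genus is positive. By Riemann–Roch, there is a regular form $\alpha$ not vanishing at $p$, and a form $\theta$ whose only pole is a double pole at $p$. The residue of $\theta$ is zero. After choosing a suitable parameter $z$ at $p$ and rescaling $\theta$, we have
$$\alpha=(1+O(z^2))\,dz,\qquad\theta=(z^{-2}+O(1))\,dz.$$
Put $J'=J-\frac c2E_{14}=J-\frac c2J^3$. On the trivial bundle over $C\setminus\{p\}$ take
$$\nabla=d+\Theta,\qquad\Theta=J'\theta+cE_{12}\,\alpha.$$
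Extend the bundle across $p$ by taking the columns of $g=\exp(J/z)$ as a local basis. Since $[E_{12},J]=E_{13}$, $[E_{13},J]=E_{14}$ and $[E_{14},J]=0$, the connection matrix in this basis is
$$g^{-1}dg+g^{-1}\Theta g=J\Big(\theta-\frac{dz}{z^2}\Big)+cE_{12}\,\alpha+cE_{13}\frac{\alpha}{z}+\frac c2E_{14}\Big(\frac{\alpha}{z^2}-\theta\Big).$$
Only the third term has a pole at $p$, and this proves (1). The connection is unipotent, because $\Theta$ and $g-1$ are strictly upper triangular.

An endomorphism is given on $C\setminus\{p\}$ by a matrix $N$ of regular functions with $dN=[N,\Theta]$. We show that $N_{ij}$ is constant, by induction on $j-i\ge-3$. The $(i,j)$-entry of $[N,\Theta]$ involves only entries $N_{ab}$ with $b-a<j-i$. So $dN_{ij}\in k\theta+k\alpha$, and $N_{ij}$ has at most a simple pole at $p$. As the genus is positive, $N_{ij}$ is constant.

Now $[N,\Theta]=0$. Since $\theta$ and $\alpha$ are linearly independent over $k$, the matrix $N$ commutes with the regular nilpotent matrix $J'$. Hence $N\in k[J']\subset k[J]$. In particular $N$ commutes with $g$, so its matrix in the basis at $p$ is again $N$. This proves (2). ∎

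### 6.4. End of the proof

*Proof of Theorem 6.2 when $X^\circ$ is singular.* By Lemma 6.3, it suffices to find a unipotent connection on $X/S$ which does not extend to $X/k$. Recall that, for two distinct points of a smooth proper connected curve, there is a form with simple poles of residues $-1$ and $1$ at these points and no other poles.

*Case 1: the dual graph contains a cycle, possibly of length one.* Orient the cycle. On the normalization of each of its components, choose a form with residue $-1$ at the incoming branch and $1$ at the outgoing branch. Together with zero on the other components, these forms define a section $\gamma$ of $\Omega^1_{X/S}$. Consider the unipotent connection
$$(\mathcal O_X^4,\ d+E_{13}\gamma).$$
Suppose that it extends to $X/k$. Each $N_C$ is then a constant matrix, because $C$ is proper and the bundle is trivial. Summing Lemma 6.4 around the cycle gives $(\sum m_i)E_{13}=0$, where the $m_i\ge1$ belong to the nodes of the cycle. This is a contradiction.

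*Case 2: the dual graph is a tree.* It has at least one edge. Choose a path $C_0,\dots,C_l$ joining two distinct terminal vertices, and let $y_i=C_{i-1}\cap C_i$. Define connections on the components as follows.

- On $C_0$, use Lemma 6.5 with $p=y_1$ and $c=1$. On $C_l$, use it with $p=y_l$ and $c=-1$. In both cases $D$ is the set of marked points, and the hypothesis of the theorem allows us to apply the lemma.
- On $C_i$ with $0<i<l$, take $(\mathcal O^4,\ d+E_{13}\gamma_i)$. Here $\gamma_i$ has residue $-1$ at $y_i$, residue $1$ at $y_{i+1}$, and no other poles.
- On every other component, take $(\mathcal O^4,d)$.

Identify the fibres at the nodes by the given bases. At each node the two residues are opposite and the flags agree. So we obtain a unipotent connection on $X/S$.

Suppose that it extends to $X/k$. For $0<i<l$, the matrix $N_{C_i}$ is constant. Summing Lemma 6.4 along the path gives
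$$N_{C_l}(y_l)-N_{C_0}(y_1)=(m_1+\dots+m_l)\,E_{13}.$$
The left side lies in $k[J]$ by Lemma 6.5. The right side does not, by (6.2). This contradiction finishes the proof. ∎
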